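\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hnu}{\hat{\nu}}
\newcommand{\al}{\alpha}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Presentations of twisted principal subspaces]{A Short Proof of the Presentation of Principal Subspaces of Twisted Lattice Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penn, Sadowski, and Webb found generators and relations for the principal subspace of a twisted module for $V_L$, where $L$ has a non-negative Gram matrix and the twisting isometry permutes the basis. We give a short proof of their theorem. A product of generating series, taken modulo the relations, is divisible by an explicit polynomial, and the coefficients of the quotient define an inverse of the presentation map. We also obtain a basis of the principal subspace, from which its multigraded dimension and its exact sequences can be read off.
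\end{abstract}

\maketitle

\section{Introduction}

Principal subspaces were introduced by Feigin and Stoyanovsky \cite{FS}. A basic problem about them is to show that certain evident relations are a complete set. For untwisted lattice vertex algebras this problem is treated in \cite{R}, \cite{FF1}--\cite{FF2}, \cite{MPe}, and \cite{P}, among other works. The twisted theory began with the work of Calinescu, Lepowsky, and Milas \cite{CalLM2} on $A_2^{(2)}$.

Penn, Sadowski, and Webb \cite{PSW} considered a positive-definite even lattice $L$ with non-negative Gram matrix, together with an isometry $\nu$ permuting the basis. They wrote the principal subspace $W_L^T$ as the image of a polynomial ring under a map $f_L^T$. Their main theorem states that
\[
\Ker f_L^T=I_L^T
\]
for an explicit ideal $I_L^T$ with linear and quadratic generators, and from it they deduced exact sequences and the multigraded dimension of $W_L^T$. Their proof is a minimal counterexample argument of the kind developed in \cite{CalLM1}--\cite{CalLM2}. It needs a twisted $\Delta$-operator, a case analysis of two families of shift maps on $I_L^T$, and auxiliary relations obtained by inverting a generalized Pascal matrix. We know of no other proof in this generality.

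In this work we prove the same theorem by writing down an inverse map. Let $X$ be a product of generating series of the variables, and let $\pi$ denote reduction modulo $I_L^T$. Normal ordering gives $f_L^T(X)=FH$, where $F$ is a product of linear forms and $H$ is a symmetric series whose coefficients, up to symmetry, are linearly independent. By Taylor's formula, the quadratic relations say that $\pi(X)=FG$ for some symmetric series $G$. The linear map sending $H$ to $G$ is the required inverse. None of the tools listed in the previous paragraph is needed.

The closest earlier argument is the dual space method of \cite{FS}, in the form given for untwisted lattices by B.~Feigin and E.~Feigin \cite[Section 2]{FF1}, \cite[Section 1]{FF2} and by Feigin, Jimbo, Miwa, Mukhin, and Takeyama \cite[Section 5]{FJMMT} (see also \cite{DM}, and \cite{Lin} for twisted current algebras). The idea of reading relations as divisibility conditions comes from these works. The proof in \cite{FF2} computes the character of the quotient ring from its dual, lets the Heisenberg algebra act on the dual of the principal subspace, uses the generation of symmetric polynomials by power sums to bound a second character, and compares the two. We replace these steps by carrying out the division in the quotient ring itself. What we then need about $H$ is only that distinct monomials are linearly independent.

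Section 2 recalls the construction of the twisted module. Section 3 establishes the properties of $F$ and $H$. In Section 4 we prove the presentation (Theorem \ref{presentation}), and then recover the multigraded dimension and the exact sequences. We use the definitions of \cite{PSW} but none of its results.

\section{The setting}

Let $L=\ZZ\al_1\oplus\cdots\oplus\ZZ\al_D$ be a positive-definite even lattice with $\ip{\al_i}{\al_j}\ge0$ for all $i,j$, and let $\nu$ be an isometry which permutes the $\al_i$. Let $k$ be twice the order of $\nu$, and fix a primitive $k$th root of unity $\eta$. The projection of $\h=L\otimes\CC$ onto the $\eta^n$-eigenspace $\h_{(n)}$ of $\nu$ is
\[
\al\mapsto\al_{(n)}=\frac1k\sum_{r=0}^{k-1}\eta^{-rn}\nu^r\al .
\]
Choose representatives $\al^{(1)},\dots,\al^{(d)}$ of the orbits of $\nu$ on the basis, and let $l_1,\dots,l_d$ be the lengths of these orbits. Put
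\begin{gather*}
k_i=k/l_i,\qquad a_i=\tfrac12\ip{\al^{(i)}_{(0)}}{\al^{(i)}_{(0)}},\qquad b_i=\tfrac12\ip{\al^{(i)}}{\al^{(i)}},\\
c_{ij}(r)=\ip{\nu^r\al^{(i)}}{\al^{(j)}}\ge 0,\qquad
A_{ij}=k\ip{\al^{(i)}_{(0)}}{\al^{(j)}_{(0)}}=\sum_{r=0}^{k-1}c_{ij}(r).
\end{gather*}
We have $c_{ij}(r+l_i)=c_{ij}(r)=c_{ji}(-r)$. Since $k_i$ is even, $ka_i=A_{ii}/2$ is an integer.

We now recall Lepowsky's twisted module $V_L^T$ for a lift $\hnu$ of $\nu$ to $V_L$ (\cite{L}; see also \cite[Section 2]{CalLM2}). It has the form $V_L^T=S\otimes U_T$, where $S$ is the symmetric algebra of $\bigoplus_{n<0}\h_{(n)}\otimes t^{n/k}$. The operator $\al_{(n)}(n/k)$ on $S$ is multiplication by $\al_{(n)}\otimes t^{n/k}$ if $n<0$, it annihilates $1$ if $n>0$, and
\begin{equation}\label{heis}
[\al_{(n)}(n/k),\beta_{(n')}(n'/k)]=\frac nk\ip{\al_{(n)}}{\beta}\,\delta_{n+n',0}.
\end{equation}
The space $U_T$ carries a diagonalizable action of $\h_{(0)}$ and invertible operators $e_\al$, $\al\in L$. They satisfy $[h,e_\al]=\ip{h}{\al}e_\al$ for $h\in\h_{(0)}$, and
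\begin{equation}\label{comm}
e_\al e_\beta=C(\al,\beta)e_\beta e_\al,\qquad C(\al,\beta)=\prod_{r=0}^{k-1}(-\eta^r)^{\ip{\nu^r\al}{\beta}}.
\end{equation}
In particular $C(\al,\al)=1$. The highest weight vector $1_T\in1\otimes U_T$ is annihilated by $\h_{(0)}$. For $\al\in L$, the twisted vertex operator is
\begin{align*}
Y^{\hnu}(e^\al,x)&=\sum_{n\in\frac1k\ZZ}(e^\al)^{\hnu}_n\,x^{-n-\ip{\al}{\al}/2}\\
&=\kappa_\al\, E^-(-\al,x)E^+(-\al,x)\,e_\al\, x^{\al_{(0)}+\ip{\al_{(0)}}{\al_{(0)}}/2-\ip{\al}{\al}/2},
\end{align*}
where $\kappa_\al$ is a nonzero constant and
\[
E^\pm(-\al,x)=\exp\Big(-\sum_{\pm n\in\ZZ_{>0}}\frac kn\,\al_{(n)}(n/k)\,x^{-n/k}\Big).
\]
The module is graded by weight, and the operators $(e^\al)^{\hnu}_n$ and $\al_{(kn)}(n)$ have weight $-n$. Finally, $Y^{\hnu}(\hnu v,x)$ is obtained from $Y^{\hnu}(v,x)$ by the substitution $x^{1/k}\mapsto\eta^{-1}x^{1/k}$. Hence $(e^{\nu\al})^{\hnu}_n$ is a scalar multiple of $(e^{\al})^{\hnu}_n$.

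\section{Principal Subspaces}

The principal subspace $W_L^T$ is the smallest subspace of $V_L^T$ which contains $1_T$ and is stable under all $(e^{\al_j})^{\hnu}_n$. By the last sentence of Section 2, it is spanned by the monomials in the operators $(e^{\al^{(i)}})^{\hnu}_n$ applied to $1_T$.

\subsection{Grading of $W_L^T$}

Such a monomial has \emph{charge} $\mm=(m_1,\dots,m_d)$ if it has $m_i$ factors with index $i$. The span $W_\mm$ of the resulting vectors has $\h_{(0)}$-weight $\sum_i m_i\al^{(i)}_{(0)}$. The $\al^{(i)}_{(0)}$ are linearly independent and the form is nondegenerate on $\h_{(0)}$, so
\begin{equation}\label{direct}
W_L^T=\bigoplus_{\mm\in\ZZ_{\ge0}^d}W_\mm .
\end{equation}
The \emph{degree} of a homogeneous vector $w$ is $k(\operatorname{wt}w-\operatorname{wt}1_T)$. If $W_{\mm,n}$ is the part of $W_\mm$ of degree $n$, the shifted multigraded dimension is
\[
\chi'(\mathbf{x};q)=\sum_{\mm,n}\dim W_{\mm,n}\;x_1^{m_1}\cdots x_d^{m_d}q^n .
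\]

\subsection{Products of vertex operators}

Put $y=x^{1/k}$, and write
\[
H_i(y)=E^-(-\al^{(i)},x),\qquad E_i(y)=E^+(-\al^{(i)},x),\qquad e_i=\kappa_{\al^{(i)}}e_{\al^{(i)}}.
\]
Multiplying the vertex operator by $x^{b_i-a_i}$ gives
\[
Y_i(y):=\sum_{n\in\frac1k\ZZ}(e^{\al^{(i)}})^{\hnu}_n\,y^{-k(n+a_i)}=H_i(y)E_i(y)\,e_i\,y^{k\al^{(i)}_{(0)}}.
\]
We also define homogeneous polynomials of degree $A_{ij}$ by
\[
F_{ij}(y_1,y_2)=\prod_{r=0}^{k-1}(y_1-\eta^{-r}y_2)^{c_{ij}(r)}.
\]

Given a charge $\mm$, let $i_1\le\dots\le i_N$ be the list in which $i$ occurs $m_i$ times. Then $v_\mm=e_{i_1}\cdots e_{i_N}1_T$ is a nonzero vector of $1\otimes U_T$. Leaving the dependence on $\mm$ implicit, we set
\[
F=\prod_{s<u}F_{i_si_u}(y_s,y_u),\qquad H=H_{i_1}(y_1)\cdots H_{i_N}(y_N)\,v_\mm .
\]

\begin{defn}\label{symdef}
A power series in $y_1,\dots,y_N$, with coefficients in a vector space, is \emph{symmetric} if it is fixed by each exchange $y_s\leftrightarrow y_u$ with $i_s=i_u$ and by each substitution $y_s\mapsto\eta^{l_{i_s}}y_s$. The second condition says that $y_s$ occurs only through $y_s^{k_{i_s}}$.
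\end{defn}

The next lemma is the usual normal ordering computation of \cite{L}. We include it because the exact roots of unity matter later.

\begin{lem}\label{product}
The operators $(e^{\al^{(i)}})^{\hnu}_n$ commute with one another, the polynomial $F$ is symmetric, and
\begin{equation}\label{FH}
Y_{i_1}(y_1)\cdots Y_{i_N}(y_N)1_T=FH.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{heis}, the commutator of the exponents of $E_i(y_1)$ and $H_j(y_2)$ is
\[
-\sum_{n>0}\frac kn\ip{\al^{(i)}_{(n)}}{\al^{(j)}}\Big(\frac{y_2}{y_1}\Big)^n=\sum_{r=0}^{k-1}c_{ij}(r)\log\Big(1-\eta^{-r}\frac{y_2}{y_1}\Big).
\]
Moving $y_1^{k\al^{(i)}_{(0)}}$ to the right of $e_j$ produces the factor $y_1^{A_{ij}}$. So moving $E_i(y_1)$ and $y_1^{k\al^{(i)}_{(0)}}$ to the right of $H_j(y_2)$ and $e_j$ produces exactly $F_{ij}(y_1,y_2)$. Doing this for every pair of factors proves \eqref{FH}, since $E_i(y)$ and $y^{k\al^{(i)}_{(0)}}$ fix $1_T$.

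From $y_2-\eta^ry_1=-\eta^r(y_1-\eta^{-r}y_2)$ and $c_{ji}(-r)=c_{ij}(r)$ we get
\begin{equation}\label{swap}
F_{ji}(y_2,y_1)=C(\al^{(i)},\al^{(j)})F_{ij}(y_1,y_2).
\end{equation}
With \eqref{comm} this gives $F_{ij}(y_1,y_2)e_ie_j=F_{ji}(y_2,y_1)e_je_i$. Thus $Y_i(y_1)Y_j(y_2)$ and $Y_j(y_2)Y_i(y_1)$ agree after the above reordering, and the operators commute.

Since $c_{ij}$ has period $l_i$ and $\eta^{l_i}$ is a primitive $k_i$th root of unity,
\[
F_{ij}(y_1,y_2)=\prod_{r=0}^{l_i-1}\big(y_1^{k_i}-\eta^{-rk_i}y_2^{k_i}\big)^{c_{ij}(r)}.
\]
So $y_1$ occurs only through $y_1^{k_i}$, and by \eqref{swap} $y_2$ occurs only through $y_2^{k_j}$. Equation \eqref{swap} also gives $F_{ii}(y_2,y_1)=F_{ii}(y_1,y_2)$. Hence $F$ is symmetric.
\end{proof}

Let $\mathcal P_\mm$ be the set of $\pp\in\ZZ_{\ge0}^N$ such that $p_s\ge p_{s+1}$ whenever $i_s=i_{s+1}$. An element of $\mathcal P_\mm$ is a $d$-tuple of partitions, the $i$th having at most $m_i$ parts and being padded with zeros. A symmetric series $G$ is determined by the coefficients $G_\pp$ of $\prod_s y_s^{k_{i_s}p_s}$, for $\pp\in\mathcal P_\mm$. We apply linear maps to series coefficient by coefficient.

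\begin{lem}\label{universal}
The series $H$ is symmetric, and the vectors $H_\pp$, $\pp\in\mathcal P_\mm$, are linearly independent. Consequently, for every symmetric series $G$ with coefficients in a vector space $M$, there is a linear map $g:V_L^T\to M$ with $g(H)=G$.
\end{lem}

\begin{proof}
The vector $\al^{(i)}_{(n)}$ lies in the span of the $i$th orbit, and it is nonzero exactly when $k_i$ divides $n$. So the elements $u_{i,p}=\frac{l_i}{p}\,\al^{(i)}_{(-k_ip)}\otimes t^{-p/l_i}$, for $1\le i\le d$ and $p\ge1$, are linearly independent, hence algebraically independent in $S$. Moreover,
\[
H_i(y)=\exp\Big(\sum_{p\ge1}u_{i,p}\,y^{k_ip}\Big)=\sum_{p\ge0}h_{i,p}\,y^{k_ip},
\]
where $h_{i,0}=1$ and $h_{i,p}\in u_{i,p}+\CC[u_{i,1},\dots,u_{i,p-1}]$ for $p\ge1$. Thus $H$ is symmetric, and the $h_{i,p}$ with $p\ge1$ are algebraically independent. In
\begin{equation}\label{Hp}
H_\pp=h_{i_1,p_1}\cdots h_{i_N,p_N}\,v_\mm ,
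\end{equation}
distinct $\pp\in\mathcal P_\mm$ give distinct monomials in these elements, so the $H_\pp$ are linearly independent. For $g$, take any linear map with $g(H_\pp)=G_\pp$ for all $\pp$.
\end{proof}

\begin{rem}
The $h_{i,p}$ are complete symmetric functions, and \eqref{Hp} is the classical expansion $\sum_\lambda h_\lambda m_\lambda$ of the Cauchy kernel \cite[I.4]{Mac}. Lemma \ref{universal} takes the place of the computation of matrix elements in \cite[Section 5]{FJMMT}.
\end{rem}

\section{A presentation of $W_L^T$}

\subsection{The polynomial ring and its ideal}

Set $Z_i=-a_i+\frac1{l_i}\ZZ$. Let $Z_i^-$ consist of the $n\in Z_i$ with $n\le-a_i$, and let $Z_i^+=Z_i\setminus Z_i^-$. By Lemma \ref{product}, the polynomial ring
\[
U_L^T=\CC[\,x_i(n)\mid 1\le i\le d,\ n\in Z_i\,]
\]
acts on $V_L^T$, with $x_i(n)$ acting as $(e^{\al^{(i)}})^{\hnu}_n$. Define
\[
f_L^T:U_L^T\to W_L^T,\qquad a\mapsto a\cdot1_T .
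\]
Its kernel is an ideal, which is graded by charge because of \eqref{direct}. Let $U_L^{T+}$ be the ideal generated by all $x_i(n)$ with $n\in Z_i^+$. Let $I_L^T$ be the ideal generated by $U_L^{T+}$ and the elements
\begin{equation}\label{R}
R(i,j,r,m|t)=\sum_{\substack{n_1+n_2=-t\\ n_1\in Z_i^-,\ n_2\in Z_j^-}}\eta^{rkn_1}\binom{-n_1-b_i}{m-1}x_i(n_1)x_j(n_2),
\end{equation}
where $1\le i,j\le d$, $\ 0\le r<k$, $\ 1\le m\le c_{ij}(r)$, and $-t\in Z_i^-+Z_j^-$.

\begin{rem}
These are the objects of \cite{PSW}, where $x_i(n)$ is written $x^{\tilde\nu}_{\al^{(i)}}(n)$. Indeed, pairing $r$ with $l_i-r$ shows that $2l_ia_i=\sum_{r=0}^{l_i-1}c_{ii}(r)$ is odd exactly when $l_i$ is even and $c_{ii}(l_i/2)$ is odd. In that case $Z_i=\frac1{2l_i}+\frac1{l_i}\ZZ$, and otherwise $Z_i=\frac1{l_i}\ZZ$. This is the definition by cases in \cite{PSW}. With $L_i=2l_i$ and $L_i=l_i$ respectively, and $\eta_{L_i}=\eta^{k/L_i}$, our $\eta^{rkn_1}$ is their $\eta_{L_i}^{rn_1L_i}$. Replacing $r$ by $r+l_i$ multiplies \eqref{R} by the constant $\eta^{-l_ika_i}$, so the range $0\le r<l_i$ gives the same ideal.
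\end{rem}

\subsection{The relations as divisibility conditions}

Let $M$ be a vector space. Divisibility of $P\in M[[y_1,\dots,y_N]]$ by a homogeneous polynomial can be tested in each total degree and in each coordinate with respect to a basis of $M$, where it is a question about ordinary polynomials. Three familiar facts therefore carry over:
\begin{enumerate}
\item[(i)] a nonzero homogeneous polynomial factor can be cancelled;
\item[(ii)] if pairwise coprime homogeneous polynomials divide $P$, then so does their product;
\item[(iii)] $(y_1-\zeta y_2)^c$ divides $P$ if and only if $\partial_{y_1}^uP$ vanishes at $y_1=\zeta y_2$ for $0\le u<c$.
\end{enumerate}
We introduce the generating series
\[
X_i(y)=\sum_{n\in Z_i^-}x_i(n)\,y^{-k(n+a_i)}\in U_L^T[[y^{k_i}]].
\]

\begin{lem}\label{taylor}
Fix $i$ and $j$. A linear map $\varphi:U_L^T\to M$ annihilates all the elements $R(i,j,r,m|t)$ if and only if $F_{ij}(y_1,y_2)$ divides $P=\varphi(X_i(y_1)X_j(y_2))$.
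\end{lem}

\begin{proof}
Let $\theta=y_1\partial_{y_1}$. The operator $\theta/k+a_i-b_i$ multiplies $y_1^{-k(n_1+a_i)}$ by $-n_1-b_i$, so
\[
\binom{\theta/k+a_i-b_i}{m-1}P\,\bigg|_{y_1=\eta^{-r}y_2}=\eta^{rka_i}\sum_t\varphi\big(R(i,j,r,m|t)\big)\,y_2^{k(t-a_i-a_j)}.
\]
Fix $r$ and put $c=c_{ij}(r)$. For $1\le m\le c$, the operators on the left are polynomials in $\theta$ of degrees $0,\dots,c-1$. So are the operators $y_1^u\partial_{y_1}^u=\theta(\theta-1)\cdots(\theta-u+1)$ for $0\le u<c$, and hence the two families have the same span. By (iii), $\varphi$ annihilates the relations with this $r$ if and only if $(y_1-\eta^{-r}y_2)^c$ divides $P$. Now let $r$ vary and apply (ii).
\end{proof}

\subsection{The presentation}

\begin{thm}[Penn--Sadowski--Webb]\label{presentation}
We have $\Ker f_L^T=I_L^T$.
\end{thm}

\begin{proof}
Write $f=f_L^T$, and let $\pi:U_L^T\to U_L^T/I_L^T$ be the quotient map. For a charge $\mm$, put $X=X_{i_1}(y_1)\cdots X_{i_N}(y_N)$. The right side of \eqref{FH} is a power series in the $y_s^{k_{i_s}}$, so only modes with indices in $Z_{i_s}^-$ contribute to the left side. Therefore $f$ is surjective and
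\begin{equation}\label{fX}
f(X)=FH.
\end{equation}
The case $N=1$ of \eqref{FH} shows that $f(x_i(n))=0$ for $n\in Z_i^+$. The case $N=2$ of \eqref{fX}, with \eqref{swap} if $i>j$, shows that $F_{ij}$ divides $f(X_i(y_1)X_j(y_2))$. By Lemma \ref{taylor}, $I_L^T\subset\Ker f$.

For the reverse inclusion, fix $\mm$. Since $\pi$ is a ring homomorphism, Lemma \ref{taylor} shows that $\pi(X)$ is divisible by $F_{i_si_u}(y_s,y_u)$ for every $s<u$. These polynomials are pairwise coprime, because their linear factors involve different pairs of variables. By (ii),
\[
\pi(X)=FG
\]
for a power series $G$ with coefficients in $U_L^T/I_L^T$. The substitutions of Definition \ref{symdef} fix $\pi(X)$ and $F$, so by (i) they fix $G$. Lemma \ref{universal} now provides a linear map $g$ with $g(H)=G$, and
\[
g(f(X))=g(FH)=FG=\pi(X).
\]
A monomial of charge $\mm$ is either a coefficient of $X$ or an element of $U_L^{T+}$, on which both $f$ and $\pi$ vanish. Hence $g\circ f=\pi$ in charge $\mm$, and every element of $\Ker f$ of charge $\mm$ lies in $I_L^T$. As $\Ker f$ is graded by charge, the theorem follows.
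\end{proof}

\begin{rem}
The generalized Pascal matrix is used in \cite[Section 4.2]{PSW} to show that the coefficients of $X_i(y_1)X_j(y_2)$ in total degree less than $A_{ij}$ lie in $I_L^T$. We did not need this fact, but Lemma \ref{taylor} explains it: a multiple of $F_{ij}$ has no terms in those degrees.
\end{rem}

\subsection{Graded Dimensions and Exact Sequences}

The remaining results of \cite{PSW} can be read off from a basis.

\begin{prop}\label{basis}
The vectors $H_\pp$, $\pp\in\mathcal P_\mm$, form a basis of $W_\mm$.
\end{prop}

\begin{proof}
They are linearly independent by Lemma \ref{universal}. By \eqref{FH}, $W_\mm$ is spanned by the coefficients of $FH$. A subspace $B\subset V_L^T$ contains these coefficients if and only if it contains those of $H$, as we see by applying (i) with $M=V_L^T/B$.
\end{proof}

\begin{cor}
With $A=(A_{ij})$ and $(q;q)_m=(1-q)\cdots(1-q^m)$, we have
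\[
\chi'(\mathbf{x};q)=\sum_{\mm\in\ZZ_{\ge0}^d}\frac{q^{\mm^tA\mm/2}}{(q^{k_1};q^{k_1})_{m_1}\cdots(q^{k_d};q^{k_d})_{m_d}}\,x_1^{m_1}\cdots x_d^{m_d}.
\]
\end{cor}

\begin{proof}
In \eqref{FH}, the coefficient of a monomial of total degree $n$ is a vector of degree $n+\sum_ska_{i_s}$. The lowest homogeneous part of $FH$ is $Fv_\mm$, so $v_\mm$ has degree
\[
\sum_{s<u}A_{i_si_u}+\frac12\sum_sA_{i_si_s}=\frac12\mm^tA\mm .
\]
Multiplication by $h_{i,p}$ raises the degree by $k_ip$, and partitions with at most $m$ parts have generating function $1/(q;q)_m$. Now apply Proposition \ref{basis}.
\end{proof}

Let $\tau_i$ be the automorphism of $U_L^T$ given by $x_j(n)\mapsto x_j(n+\delta_{ij}/l_i)$. The map $\Delta_i$ below is the one denoted $\Delta_c^T(\lambda^{(i)},-x)$ in \cite{PSW}.

\begin{thm}
For $1\le i\le d$ there is a unique linear map $\Delta_i:W_L^T\to W_L^T$ with $\Delta_i\circ f_L^T=f_L^T\circ\tau_i$, and the following sequence is exact:
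\[
0\to W_L^T\xrightarrow{\;e_{\al^{(i)}}\;}W_L^T\xrightarrow{\;\Delta_i\;}W_L^T\to0 .
\]
\end{thm}

\begin{proof}
Fix $\mm$ and put $z=\prod_{s:\,i_s=i}y_s^{k_i}$. By Lemma \ref{universal} and Proposition \ref{basis}, we may define $\Delta_i:W_\mm\to W_\mm$ by $\Delta_i(H)=zH$. The map $\tau_i$ sends $U_L^{T+}$ into itself, and $\tau_i(X)\equiv zX$ modulo $U_L^{T+}$. So \eqref{fX} gives
\[
f_L^T(\tau_iX)=zFH=\Delta_i(f_L^T(X)),
\]
and $\Delta_i\circ f_L^T=f_L^T\circ\tau_i$. Uniqueness holds because $f_L^T$ is surjective.

Comparing coefficients in $\Delta_i(H)=zH$, we see that $\Delta_i$ annihilates $H_\pp$ if $p_s=0$ for some $s$ with $i_s=i$. It maps the other basis vectors bijectively onto the whole basis of $W_\mm$, by lowering every $p_s$ with $i_s=i$ by $1$. So $\Delta_i$ is surjective, and its kernel is spanned by the basis vectors that it annihilates. If $m_i=0$ there are none. If $m_i>0$, let $\mm'$ be obtained from $\mm$ by lowering $m_i$ by $1$. The injective operator $e_{\al^{(i)}}$ commutes with every $h_{j,p}$ and sends $v_{\mm'}$ to a nonzero multiple of $v_\mm$. By \eqref{Hp} and $h_{i,0}=1$, it sends the basis of $W_{\mm'}$ onto the annihilated basis vectors, up to nonzero scalars.
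\end{proof}

\begin{example}
Let $L$ have Gram matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, and let $\nu$ exchange the two basis vectors. Then $d=1$, $k=4$, $k_1=2$, and $a_1=\frac34$. Write $\xi_p=x_1(-\frac34-\frac p2)$ and $z_s=y_s^2$. In charge $2$,
\[
F=(z_1-z_2)^2(z_1+z_2)=z_1^3-z_1^2z_2-z_1z_2^2+z_2^3 ,
\]
a polynomial which also occurs for the mixed current of \cite{FJMMT}. The equation $\pi(X)=FG$ shows that $\xi_0^2$, $\xi_0\xi_1$, $\xi_0\xi_2$, $\xi_1^2$, and $\xi_0\xi_3+\xi_1\xi_2$ lie in $I_L^T$. It also shows that the inverse map $g$ sends the lowest vector $v_2$ to the class of $\xi_0\xi_3$. The multigraded dimension is $\sum_{m\ge0}q^{3m^2}x_1^m/(q^2;q^2)_m$.
\end{example}

\end{document}
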